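\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\hull}[1]{\langle #1\rangle}
\DeclareMathOperator{\Id}{Id}

\title[Sharp coherence theorems]{Sharp coherence theorems for iterated twisted tensor products of algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe all iterated twisted tensor products of algebras with a prescribed bracketing, without assuming that the twisting maps split into maps between pairs of factors. Let $g$ be the largest size of the smaller half of a bracket. Such products correspond to systems of maps on at most $g+1$ factors, subject to equations on at most $2g+1$ factors. The first number is optimal for every bracketing. So is the second, unless $g\ge2$ and every bracket attaining $g$ has equal halves, in which case the exact value is $2g$. In particular, pairs of factors determine the product precisely when the bracketing adds one factor at a time. We also treat partial and overlapping bracketings. For $n\geq3$ factors and no brackets at all, the exact numbers are $n$ and $n+2$.
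\end{abstract}

\maketitle

\section*{Introduction}

Many algebras contain subalgebras $A_1,\dots,A_n$ such that multiplication identifies the whole algebra with $A_1\ot\dots\ot A_n$. Triangular decompositions, Poincar\'e--Birkhoff--Witt bases and iterated smash products all give examples. To construct or classify such algebras, one needs to know which products have to be prescribed and which identities have to be checked among them. For two factors the answer is the theory of twisted tensor products \cite{CSV,VDVK}: one prescribes a map $A_2\ot A_1\to A_1\ot A_2$ and checks two equations on three factors.

Jara Mart\'inez, L\'opez Pe\~na, Panaite and Van Oystaeyen \cite[Theorems 2.1 and 2.9]{JLPV} proved that pairs and triples are also enough for $n$ factors, provided that every pair is exchanged by a twisting map $A_j\ot A_i\to A_i\ot A_j$. The extra condition is then the hexagon equation. They also showed that this construction misses some iterated products, because a twisting map between $A_1\ot_RA_2$ and $A_3$ need not split into maps of that form \cite[Example 2.5]{JLPV}. Cheng \cite{Cheng} proved the corresponding coherence theorem for monads, and B\"ohm \cite{Bohm} for weak distributive laws; both keep the form of the exchange maps. For three factors, Panaite \cite{Pan1} iterated the crossed products of Brzezi\'nski \cite{Brz} using a map $A_3\ot A_1\to A_1\ot A_2\ot A_3$, and gave a different three-factor construction in \cite{Pan2}.

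Our aim is to remove the splitting hypothesis for any number of factors and any bracketing, and to find out exactly what must replace pairs and triples. The answer depends on the bracketing through its \emph{width}
\[
g=\max_{(UV)}\ \min(|U|,|V|),
\]
where $(UV)$ runs over the brackets, including the outermost one, and $|U|$, $|V|$ count the factors in the two halves.

Section \ref{sec:prelim} recalls twisting maps and a standard fact about rewriting. In Section \ref{sec:main} we prove the Coherence Theorem: iterated products correspond bijectively to systems of maps on at most $g+1$ factors satisfying explicit equations on at most $2g+1$ factors. We prove it for an arbitrary family of intervals whose partial products are required to be subalgebras, so it also covers several bracketings at once, or none. We then lower $2g+1$ to $2g$ when $g\ge2$ and all brackets attaining $g$ have equal halves. The proofs use van der Waerden's device of letting the factors act on the space of normal forms (see \cite{Berg}). In width one, the existence statement is close to Bergman's Diamond Lemma \cite{Berg}. In larger width, rewriting by pairs need not terminate.

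Section \ref{sec:examples} spells out the equations in width one and recovers the theorems of \cite{JLPV} for unital twisting maps. In Section \ref{sec:sharp}, which contains most of the work, we prove that these numbers are optimal for \emph{every} bracketing. Thus the description by pairs and triples holds for exactly $2^{n-2}$ bracketings of $n$ factors, and it fails already for $(A_1A_2)(A_3A_4)$. A related phenomenon, in which a graded twisting map between two algebras is not determined by its values in low degrees, was studied by Conner and Goetz \cite{CG} and by Bances and Valqui \cite{BV}. Here we count factors instead of degrees. For general families of intervals we determine the exact number of factors in the data, but for the equations we obtain in general only bounds.

Throughout, $k$ is a nonzero commutative ring, $\ot$ means $\ot_k$, and algebras and their morphisms are associative and unital. All counterexamples are free as $k$--modules and exist over every such $k$.

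\section{Preliminaries}\label{sec:prelim}

\subsection{Twisted tensor products of algebras}

A \emph{twisting map} is a linear map $R:B\ot A\to A\ot B$, written $R(b\ot a)=a_R\ot b_R=a_r\ot b_r$, such that $R(1\ot a)=a\ot1$, $R(b\ot1)=1\ot b$ and
\begin{equation}\label{tw}
(aa')_R\ot b_R=a_Ra'_r\ot(b_R)_r,\qquad a_R\ot(bb')_R=(a_R)_r\ot b_rb'_R.
\end{equation}
It defines an algebra $A\ot_RB$ with product $(a\ot b)(a'\ot b')=aa'_R\ot b_Rb'$. By \cite{CSV}, these are exactly the algebra structures on $A\ot B$ for which $a\mapsto a\ot1$ and $b\mapsto1\ot b$ are algebra maps and $a\ot b=(a\ot1)(1\ot b)$.

\subsection{Rewriting of strings}

Consider strings of symbols and a set of rules, each replacing a nonempty string by a nonempty string. An occurrence of a left-hand side is a \emph{redex}, and one replacement is a \emph{step}. Suppose that some strings are declared \emph{dead}, in such a way that a string with a dead substring is dead. Substrings are always consecutive. A string is \emph{normal} if it is not dead and has no redex.

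\begin{lemma}\label{rew}
Let $E$ be a set of strings closed under steps and substrings. Assume that, on $E$:
\begin{enumerate}
\item[(i)] a step takes a dead string to a dead string;
\item[(ii)] the results of two steps from the same string can be made equal by at most one further step on each;
\item[(iii)] every string can be rewritten to a dead or a normal one.
\end{enumerate}
Then each $\sigma\in E$ rewrites either to a unique normal string $\pi(\sigma)$, or to a dead string, but not both. In the second case put $\pi(\sigma)=0$, and extend $\pi$ linearly. Then $\pi$ is invariant under steps, and $\pi(\sigma_1\sigma\sigma_2)=\pi(\sigma_1\pi(\sigma)\sigma_2)$ for $\sigma_1\sigma\sigma_2\in E$. If $E$ consists of all strings, the span of the normal strings is an algebra with product $\pi(\sigma\sigma')$.
\end{lemma}

\begin{proof}
Condition (ii) implies that any two strings obtained from $\sigma$ can be rewritten to a common string \cite{Huet}. Hence $\sigma$ reaches at most one normal string, and by (i) it cannot reach both a normal and a dead one. The rest follows because steps in $\sigma$ are also steps in $\sigma_1\sigma\sigma_2$.
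\end{proof}

\section{Iterated twisted tensor products}\label{sec:main}

Fix algebras $A_1,\dots,A_n$, with $n\ge2$. For a \emph{word} $w=i_1\cdots i_r$ in the letters $1,\dots,n$, put $|w|=r$ and $A_w=A_{i_1}\ot\dots\ot A_{i_r}$. Intervals of $\{1,\dots,n\}$ are read as increasing words. If $w'$ is obtained by deleting letters of $w$, then $\iota:A_{w'}\to A_w$ inserts $1$ in the deleted positions.

\begin{definition}
A \emph{bracket system} is a set $\F$ of nonempty intervals which contains $\{1,\dots,n\}$ and the singletons, and is closed under nonempty intersections. An \emph{$\F$--product} consists of an algebra structure on each $A_K$, $K\in\F$, equal to the given one for singletons, such that $\iota:A_I\to A_K$ is an algebra map for all $I\subseteq K$ in $\F$, and each $a_i\ot\dots\ot a_j\in A_K$ is the product $\iota(a_i)\cdots\iota(a_j)$.
\end{definition}

We identify a full bracketing of the $n$ factors with the system consisting of its brackets and the singletons. The $\F$--products are then the iterated twisted tensor products with an \emph{arbitrary} twisting map at each bracket. If $\F$ contains all intervals, we get the algebras that are iterated products for all bracketings at once. The smallest system $\F_0$ gives all factorizations into $A_1,\dots,A_n$, with no further hypothesis.

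\begin{definition}
Let $K\in\F$ with $|K|\ge2$. Among the members of $\F$ properly contained in $K$, let $G$ be the largest containing the first letter of $K$, and $H$ the largest containing the last letter. Write $K=BH=GC$ as words, and put
\[
\alpha_K=|B|,\qquad\beta_K=|C|,\qquad g_K=\min(\alpha_K,\beta_K).
\]
The \emph{width} of $\F$ is $g=\max_Kg_K$.
\end{definition}

For a bracket $K=UV$ of a bracketing we have $\alpha_K=|U|$ and $\beta_K=|V|$, so this agrees with the Introduction. The width of $\F_0$ is $n-1$.

Next we introduce the data. For a nonempty word $w$, let $\hull w$ be the smallest member of $\F$ containing its letters.

\begin{definition}
A \emph{twisting system} of arity $m\geq2$ is a family of linear maps $R_w:A_w\to A_{\hull w}$, for $1\le|w|\le m$, such that:
\begin{enumerate}
\item[(T1)] $R_w=\iota$ if $w$ is strictly increasing;
\item[(T2)] $R_w$ is the multiplication of $A_i$ if $w=i\cdots i$;
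\item[(T3)] $R_w\circ\iota=\iota\circ R_{w'}$ if $w'\neq\emptyset$ is obtained by deleting a letter of $w$.
\end{enumerate}
Let $K\in\F$. A \emph{move} on a word in the letters of $K$ either inserts a letter of $K$, by means of $\iota$, or replaces a consecutive subword $w_0$ with $|w_0|\le m$ by $\hull{w_0}$, by means of $R_{w_0}$. A \emph{$K$--reduction} of $w$ is a finite sequence of moves from $w$ to the word $K$; it gives a map $A_w\to A_K$. The system is \emph{coherent in length $\ell$} if, for every $K\in\F$ and every word $w$ in $K$ with $|w|\le\ell$, all $K$--reductions of $w$ give the same map.
\end{definition}

An $\F$--product defines a twisting system, by multiplying in $A_{\hull w}$. Every $K$--reduction then computes the product in $A_K$, so the system is coherent in every length. From now on the arity is $m=g+1$.

\begin{lemma}\label{exist}
Every word in $K\in\F$ has a $K$--reduction.
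\end{lemma}

\begin{proof}
We use induction on $|K|$, singletons being clear. By symmetry assume $|B|\le g$. Append $B$ to the word by insertions. Suppose that the current word is $w'jBh$, with $h$ a word in $H$. Replace $jB$ by $\hull{jB}$ and complete it to $K=BH$ by insertions. This gives $w'BHh$. Repeating, we reach $B$ followed by a word in $H$, which has an $H$--reduction.
\end{proof}

Given a twisting system, call $K$ \emph{good} if $A_K$ has an algebra structure for which the maps $\iota:A_j\to A_K$ are algebra maps and every $K$--reduction computes the product. This structure is unique by Lemma \ref{exist}. Singletons are good by (T2). For $I\subseteq K$, an $I$--reduction followed by insertions is a $K$--reduction. Hence, if all members of $\F$ are good, the system comes from a unique $\F$--product.

Suppose that we have operators $L_a$ on $A_K$, depending linearly on $a\in A_j$, for each $j\in K$. For $x=a_1\ot\dots\ot a_r\in A_w$ we write $L_x=L_{a_1}\cdots L_{a_r}$.

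\begin{lemma}\label{crit}
Assume that $L_1=\Id$ for the unit of each $A_j$, that $L_x(1)=x$ for $x\in A_K$, and that $L_x=L_{R_w(x)}$ for all $x\in A_w$ with $w$ a word in $K$ and $|w|\le m$. Then $K$ is good.
\end{lemma}

\begin{proof}
Moves do not change $L_x$. So if a $K$--reduction takes $x$ to $x'$, then $L_x=L_{x'}$ and $x'=L_x(1)$. The map $y\mapsto L_y$ is injective on $A_K$. Its image contains $\Id$, and it is closed under composition because the word $KK$ has a reduction. Transporting this algebra structure to $A_K$ gives the result.
\end{proof}

We now define the operators. Suppose that $\alpha_K\le\beta_K$ and that $H$ is good. Then $A_K=A_B\ot A_H$ is a right $A_H$--module, and we put
\begin{equation}\label{L}
L_a(b\ot h)=\iota R_{jB}(a\ot b)\cdot h\qquad(a\in A_j,\ j\in K).
\end{equation}
By (T1) and (T3) we have $L_1=\Id$. They also give $L_a(1\ot h)=1\ot ah$ for $j\in H$. For $j\in B$, they show that $L_a$ puts $a$ in position $j$ of a tensor whose entries up to that position are units. Thus $L_x(1)=x$ for $x\in A_K$. Consider the equations
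\begin{equation}\label{E}
L_x(b\ot1)=L_{R_w(x)}(b\ot1)\qquad(x\in A_w,\ b\in A_B),
\end{equation}
one for each word $w$ in $K$ with $|w|\le m$. Each involves at most $m+g_K$ factors. If $\beta_K<\alpha_K$ we take instead their mirror images, formed with the left $A_G$--linear operators
\begin{equation}\label{rho}
\rho_a(y\ot c)=y\cdot\iota R_{Cj}(c\ot a),\qquad\rho_{a_1\ot\dots\ot a_r}=\rho_{a_r}\cdots\rho_{a_1}.
\end{equation}

\begin{theorem}[Coherence Theorem]\label{coh}
Let $\F$ be a bracket system of width $g$. For a twisting system of arity $g+1$, the following are equivalent:
\begin{enumerate}
\item It comes from an $\F$--product.
\item It is coherent in length $2g+1$.
\item The equations \eqref{E}, or their mirror images, hold for all $K\in\F$ with $|K|\ge2$, taken in order of increasing size.
\end{enumerate}
The $\F$--product is then unique.
\end{theorem}

\begin{proof}
We have seen that (1) implies (2). Assume inductively that all members of $\F$ properly contained in $K$ are good, and by symmetry that $\alpha_K\le\beta_K$. The element $L_x(b\ot1)$ is the value at $x\ot b$ of a $K$--reduction of $wB$, namely the one described in Lemma \ref{exist}. The right side of \eqref{E} is the value of another one, which starts by applying $R_w$. So coherence in length $m+g_K\le2g+1$ implies \eqref{E}. Since the operators are right $A_H$--linear, \eqref{E} says that $L_x=L_{R_w(x)}$, and $K$ is good by Lemma \ref{crit}. This proves that (2) implies (3) and that (3) implies (1).
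\end{proof}

In two situations a shorter length is enough.

\begin{proposition}\label{short}
A twisting system of arity $g+1$ comes from an $\F$--product in each of the following cases:
\begin{enumerate}
\item It is coherent in length $n+2$.
\item It is coherent in length $2g$, where $\F$ is a bracketing, $g\ge2$, and every bracket $K$ with $g_K=g$ has equal halves.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the following observation. Suppose that we have operators $L_a$, $\rho_a$ on $A_K$ with $L_1=\Id$ and $L_y(1)=y=\rho_y(1)$ for $y\in A_K$, and that each map $A_w\to A_K$, $x\mapsto L_x(1)$, is given by a $K$--reduction. If every $L_a$ commutes with every $\rho_{a'}$, then $L_x(y)=\rho_y(L_x(1))$, so $L_x$ depends only on $L_x(1)$. For $|w|\le m$, coherence in length $m$ gives $L_x(1)=\iota R_w(x)=L_{R_w(x)}(1)$. Hence $K$ is good by Lemma \ref{crit}.

(1) Define $L_a$ and $\rho_a$ by reducing the words $jK$ and $Kj$. Coherence on the word $K$ gives $L_1=\Id$ and $L_y(1)=y=\rho_y(1)$. Coherence on the words $jKi$ gives the commutation.

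(2) We use induction on $|K|$. If $g_K<g$, then $m+g_K\le2g$ and the proof of Theorem \ref{coh} applies. Otherwise $K=UV$ with $|U|=|V|=g$, and both \eqref{L} and \eqref{rho} are defined on $A_U\ot A_V$. Let $a\in A_j$ and $a'\in A_i$. If $j\in U$, then $L_a$ is left multiplication by $a$, which commutes with $\rho_{a'}$. The case $i\in V$ is symmetric.

So let $j\in V$ and $i\in U$. The words $jUi$ and $jVi$ have length $g+2\le2g$. Coherence on them gives
\[
L_a(ua'\ot1)=\rho_{a'}L_a(u\ot1),\qquad\rho_{a'}(1\ot av)=L_a\rho_{a'}(1\ot v).
\]
Iterating, for all $u,u'\in A_U$ and $v,v''\in A_V$ we get
\[
L_a(uu'\ot1)=\rho_{u'}L_a(u\ot1),\qquad\rho_{a'}(1\ot v''v)=L_{v''}\rho_{a'}(1\ot v).
\]
Write $L_a(u\ot1)=u''\ot v''$ and $\rho_{a'}(1\ot v)=u'\ot v'$, with sums understood. Then
\begin{align*}
L_a\rho_{a'}(u\ot v)&=L_a(uu'\ot v')=u''\cdot\rho_{u'}(1\ot v'')\cdot v',\\
\rho_{a'}L_a(u\ot v)&=\rho_{a'}(u''\ot v''v)=u''\cdot L_{v''}(u'\ot1)\cdot v'.
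\end{align*}
These agree by coherence on the word $VU$, which has length $2g$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Three factors}

Let $n=3$ and let $\F$ contain all intervals, so that $g=1$. The data are three maps compatible with units,
\begin{gather*}
R_1:A_2\ot A_1\to A_1\ot A_2,\qquad R_2:A_3\ot A_2\to A_2\ot A_3,\\
R_3:A_3\ot A_1\to A_1\ot A_2\ot A_3.
\end{gather*}
The equations for $\{1,2\}$ and $\{2,3\}$ say that $R_1$ and $R_2$ are twisting maps. Then $A_1\ot A_2\ot A_3$ is a left $A_1\ot_{R_1}A_2$--module and a right $A_2\ot_{R_2}A_3$--module. Writing $R_3(c\ot a)=\bar a\ot\bar b\ot\bar c$, the remaining equations are
\begin{align*}
R_3(c\ot aa')&=(\bar a\ot\bar b)\cdot R_3(\bar c\ot a'),\\
R_3(c'c\ot a)&=R_3(c'\ot\bar a)\cdot(\bar b\ot\bar c),\\
R_3(c\ot a_{R_1})\cdot(b_{R_1}\ot1)&=(1\ot b_{R_2})\cdot R_3(c_{R_2}\ot a).
\end{align*}
Maps $R_3$ of this shape are those considered in \cite{Pan1}. An example is $U(\mathfrak{sl}_2)=k[f]\ot k[h]\ot k[e]$, where $ef=fe+h$. When $R_3$ takes values in $A_1\ot1\ot A_3$, the three equations become \eqref{tw} and the hexagon equation of \cite[Theorem 2.1]{JLPV}.

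\subsection{Width one}

Call a bracketing a \emph{comb} if it adds one factor at a time, on the left or on the right. There are $2^{n-2}$ combs. A bracket system has width one if and only if it contains a comb. Indeed, if $g=1$ we can remove end letters one at a time. Conversely, given a comb in $\F$ and $K\in\F$ with $|K|\geq2$, intersect $K$ with the largest member of the comb's nested chain of intervals that does not contain $K$. This removes exactly one end letter, so $g_K=1$.

Equation \eqref{E} is trivial for strictly increasing $w$, so we obtain:

\begin{corollary}\label{comb}
If $\F$ contains a comb, then $\F$--products correspond bijectively to families of maps $R_{ji}:A_j\ot A_i\to A_{\hull{ji}}$, $j>i$, which are compatible with units and satisfy the equations \eqref{E} or their mirror images. These are equations on the triples $A_l\ot A_j\ot A_i$ with $l\ge j\ge i$.
\end{corollary}

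Taking all intervals, this classifies the algebras that are iterated twisted tensor products for every bracketing, in terms of maps $A_j\ot A_i\to A_i\ot A_{i+1}\ot\dots\ot A_j$. If these maps take values in $A_i\ot A_j$, the equations reduce to \eqref{tw} when two indices coincide and to the hexagon equation when they are distinct. This is the Coherence Theorem of \cite{JLPV} for unital twisting maps. The nonsplit product of \cite[Example 2.5]{JLPV} is covered by the comb $(A_1A_2)A_3$.

\subsection{Larger width}

The next section shows that the following numbers of factors are exact.
\[
\begin{array}{l|c|c}
\text{bracket system}&\text{data}&\text{equations}\\\hline
\text{any system containing a comb}&2&3\\
(A_1A_2)(A_3A_4)&3&4\\
((A_1A_2)A_3)(A_4A_5)&3&5\\
\text{repeated halving of $2^r$ factors, $r\ge2$}&2^{r-1}+1&2^r\\
\text{no brackets, $n\ge3$}&n&n+2
\end{array}
\]
The obstruction is easy to see in the second line. Suppose that $x,t,s,y$ lie in $A_1,A_2,A_3,A_4$, respectively, and that $sx=sy$ and $yt=xt$. An attempt to reorder $sxt$ gives $syt$ and then $sxt$ again, so these relations do not tell us its value.

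\section{Optimality of the bounds}\label{sec:sharp}

Let $\ell(\F)$ be the least $\ell$ such that, for all algebras $A_1,\dots,A_n$, every twisting system of arity $g+1$ that is coherent in length $\ell$ comes from an $\F$--product.

\begin{theorem}\label{sharp}
Let $\F$ be a bracket system of width $g$.
\begin{enumerate}
\item There are two different $\F$--products of the same algebras in which all products of at most $g$ elements of the factors agree. So the arity $g+1$ is optimal for every $\F$.
\item If $\F$ is a bracketing, then $\ell(\F)=2g$ when $g\ge2$ and every bracket $K$ with $g_K=g$ has equal halves, and $\ell(\F)=2g+1$ otherwise.
\item If $\F$ contains a bracketing, then $\ell(\F)\in\{2g,2g+1\}$, and $\ell(\F)=3$ if $g=1$.
\item For $n\ge3$ we have $\ell(\F_0)=n+2$.
\end{enumerate}
\end{theorem}

\subsection{The shuttle}

All our examples use a longer version of the loop $sxt\to syt\to sxt$. Every symbol will have a \emph{level} in $\{1,\dots,n\}$. A \emph{descent} is a pair of adjacent symbols whose levels do not strictly increase.

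Fix $2\le p,q\le n-1$. For $p\le j\le n-1$, take symbols $s_j$ of level $j$ and $x_j$ of level $1$. For $2\le i\le q$, take $t_i$ of level $i$ and $y_i$ of level $n$. Put $S=s_p\cdots s_{n-1}$ and $T=t_2\cdots t_q$. The \emph{shuttle} consists of the rules
\begin{align*}
s_jx_j&\to x_{j-1}\quad(j>p),&s_px_p&\to Sy_2,\\
y_it_i&\to y_{i+1}\quad(i<q),&y_qt_q&\to x_{n-1}T.
\end{align*}
We call the $x_j$ and $y_i$ \emph{balls}. Each rule turns one ball into one ball, so a ball can be followed through a sequence of steps. Put
\[
\Omega=\{s_p\cdots s_jx_jT:p\le j\le n-1\}\cup\{Sy_it_i\cdots t_q:2\le i\le q\}.
\]

\begin{lemma}\label{shuttle}
\begin{enumerate}
\item[(a)] Each string of $\Omega$ has exactly one descent, which is a redex. A step starts in $\Omega$ if and only if it ends in $\Omega$, and the steps permute $\Omega$ cyclically.
\item[(b)] The least length of a string of $\Omega$ is $\min(q,n-p+1)+1$. No string of $\Omega$ is a proper substring of another.
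\item[(c)] A ball that undergoes infinitely many consecutive shuttle steps lies at some moment in a substring belonging to $\Omega$.
\item[(d)] If a string has a descent that is not a redex, so does the result of any step.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow by inspection. For (a), note that each string of $\Omega$ contains exactly one right-hand side. For (b), note that it starts with $s_p$ and ends with $t_q$, and these occur nowhere else in it.

For (c), the ball eventually makes the step $s_px_p\to Sy_2$. The symbols of $S$ cannot be rewritten without this ball, so they are still there when it is about to make the step at $y_qt_q$. At that moment we see $Sy_qt_q\in\Omega$. This argument remains valid with the extra rules introduced below.

For (d), let $ab$ be such a descent, and suppose that the redex starts at $b$. If $b=s_p$, the pair survives. If $b=s_j$ with $j>p$, we get the descent $ax_{j-1}$, which is not a redex because $a$ has level at least $j$. If $b=y_i$, then $a$ has level $n$, and we get $ay_{i+1}$ or $ax_{n-1}$, again a descent but not a redex. The case of a redex ending at $a$ is the mirror image.
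\end{proof}

In the next two subsections we choose $K\in\F$ with $g_K=g\ge2$, put $A_i=k$ for $i\notin K$, and renumber $K$ as $\{1,\dots,n\}$. We shall have $q\le\alpha_K$ and $n-p+1\le\beta_K$. By the definition of these numbers:
\begin{equation}\label{star}
\parbox{0.8\textwidth}{a member of $\F$ that contains $1$ and some $j\ge p$, or $n$ and some $i\le q$, contains $K$.}
\end{equation}
The two levels in each shuttle redex form such a pair.

\subsection{The number of factors in the data}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
If $g=1$, take $A_1=k[x]/(x^2)$, $A_2=k[y]/(y^2)$ and all other factors equal to $k$, with either $yx=0$ or $yx=xy$.

Let $g\ge2$. Take the shuttle with $q=g$ and $p=n-g+1$, and two further symbols $e$ and $f$, of levels $1$ and $n$. Declare a string dead if it has a descent that is not a redex, or a substring in $\Omega$.

Distinct redexes cannot overlap. A redex that meets a substring in $\Omega$ lies inside it, since no redex ends with $s_p$ or starts with $t_q$. Together with Lemma \ref{shuttle}, this gives the hypotheses of Lemma \ref{rew} for all strings. The normal strings are those with strictly increasing levels. They form a basis of $A_1\ot\dots\ot A_n$, where $A_i$ is spanned by $1$ and the symbols of level $i$, and any product of two such symbols is zero.

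Let $\chi$ be the characteristic function of $\Omega$, extended linearly, and put $\pi_1(\sigma)=\pi(\sigma)+\chi(\sigma)\,ef$. We claim that
\[
\pi_1(\sigma_1\sigma\sigma_2)=\pi_1(\sigma_1\pi_1(\sigma)\sigma_2).
\]
This is clear if $\sigma_1\sigma_2$ is empty. Otherwise $\sigma_1ef\sigma_2$ is dead and not in $\Omega$, so it contributes nothing, and it remains to prove $\chi(\sigma_1\sigma\sigma_2)=\chi(\sigma_1\pi(\sigma)\sigma_2)$. If $\pi(\sigma)\ne0$, this follows from Lemma \ref{shuttle}(a). If $\pi(\sigma)=0$, then $\sigma$ rewrites to a dead string. Strings of $\Omega$ have no dead proper substrings, so $\sigma_1\sigma\sigma_2\notin\Omega$, again by (a).

Thus both $\pi$ and $\pi_1$ define associative products on $A_1\ot\dots\ot A_n$. If $I\in\F$ does not contain $K$, then by \eqref{star} a string with levels in $I$ has no redex, so $A_I$ is a subalgebra for both products. We have two $\F$--products, and they differ exactly on the strings of $\Omega$, all of which have length at least $g+1$.
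\end{proof}

\subsection{The number of factors in the equations}

The next example uses two shuttles. Running both once exchanges two colours, but this exchange cannot be detected from a short word.

\begin{proposition}\label{two}
If $K\in\F$ satisfies $g_K=g\ge2$ and $\alpha_K+\beta_K\le|K|$, then $\ell(\F)\ge\min(\alpha_K+\beta_K,2g+1)$.
\end{proposition}

\begin{proof}
Put $q=\alpha_K$ and $p=n-\beta_K+1$, so that $q<p$. Take two shuttles with these parameters, the second with primed symbols. In the first, replace $s_p$ by two copies $s_p^0$ and $s_p^1$, each with its own rule. This gives strings $S_\eps$ and sets $\Omega_\eps$ for the \emph{colours} $\eps=0,1$. Add symbols $d,e$ of level $1$ and $c,f$ of level $n$, count $c$ and $d$ as balls, and add the rules
\[
cd\to x_{n-1}TS'y'_2,\qquad\omega\to S_{1-\eps}c\ \ (\omega\in\Omega_\eps),\qquad\omega'\to dT'\ \ (\omega'\in\Omega').
\]
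Rules of the last two kinds are \emph{exits}. Let
\[
\Z=\bigl\{\Lambda\Lambda':\ \Lambda\in\Omega_0\cup\Omega_1\cup\{S_0c,S_1c\},\ \ \Lambda'\in\Omega'\cup\{dT'\}\bigr\}.
\]
A symbol is \emph{low} if its level is at most $q$, and \emph{high} if it is at least $p$. A \emph{junction} is a high symbol followed by a low one. Declare a string dead if it has a junction that is not a redex, an $e$ not in first place, an $f$ not in last place, or a substring in $\Z$.

\smallskip\noindent\emph{Step 1: an algebra.}
Every redex consists of high symbols followed by low ones. So it has just one junction, it is disjoint from all other junctions, and redexes with different junctions are disjoint. Two distinct redexes with the same junction are a shuttle redex and an exit. After the shuttle step the exit is still available, with the same result. This gives (ii) of Lemma \ref{rew}.

Strings of $\Z$ start with a high symbol and end with a low one. Hence a redex meeting such a substring has its junction inside it, and then lies inside it, and the step keeps the substring in $\Z$. This gives (i). Conversely, by Lemma \ref{shuttle}(a) and inspection of the new right-hand sides, a step that ends in $\Z$ also starts in $\Z$.

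For (iii), apply an exit whenever one is available, and suppose that we get an infinite sequence with no dead string. The number and the order of the balls are preserved, so some ball changes infinitely often. By Lemma \ref{shuttle}(c) it exits infinitely often. Therefore it takes part in infinitely many steps at $cd$, always with the same neighbour, which must also exit infinitely often. After an exit, the string $S_\eps c$ or $dT'$ stays intact until its ball is used. So $S_\eps cdT'\in\Z$ eventually appears, a contradiction.

Lemma \ref{rew} now gives an algebra $X$. Its basis consists of the strings formed by low symbols followed by high ones, with $e$ and $f$ allowed only in first and last place, respectively.

\smallskip\noindent\emph{Step 2: the factors.}
A \emph{block} is a nonempty normal string which is either low, with first symbol of maximal level, or high, with last symbol of minimal level. The level of that symbol is the level of the block. Let $A_j\subseteq X$ be spanned by $1$ and the blocks of level $j$; it is a subalgebra.

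Cut a low string before each symbol whose level exceeds all earlier levels, and a high string after each symbol whose level is below all later levels. This \emph{canonical cut} writes each normal string uniquely as a sequence of blocks of strictly increasing levels. (It is a factorization of a free monoid in the sense of \cite[Chapter 5]{Lot}.) Thus $X=A_1\ot\dots\ot A_n$.

Suppose that $I\in\F$ does not contain $K$, and concatenate blocks with levels in $I$. By \eqref{star}, no junction is a redex. So the result is dead, or is normal with canonical blocks having levels in $I$. Hence $X$ is an $\F$--product.

\smallskip\noindent\emph{Step 3: a twisting system.}
Deleting the unit entries of a basis tensor of $A_w$ gives a sequence $\xi$ of blocks. Let $\bar\xi$ be their concatenation. Put $\varphi(\xi)=\eps\in k$ if $\bar\xi\in\Z$ and $\bar\xi$ starts with $s_p^\eps$, and $\varphi(\xi)=0$ if $\bar\xi\notin\Z$. Define
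\[
\nu(\xi)=\pi(\bar\xi)+\varphi(\xi)\,ef,
\]
and let $R_w$ be given by $\nu$ for $|w|\le g+1$. If $\bar\xi\in\Z$, a junction of $\bar\xi$ and \eqref{star} show that $\hull w\supseteq K$. Conditions (T1)--(T3) are immediate, so $R$ is a twisting system.

\smallskip\noindent\emph{Step 4: coherence on short words.}
Call $\xi$ \emph{separated} if $\bar\xi=\Lambda\Lambda'\in\Z$ and no block meets both $\Lambda$ and $\Lambda'$. Levels increase strictly along the high part and along the low part of $\Lambda$, and likewise of $\Lambda'$. So all blocks of a separated sequence are single symbols. We have $|S_\eps c|=\beta_K$ and $|dT'|=\alpha_K$, while the strings of $\Omega_\eps$ and $\Omega'$ have length at least $g+1$. Thus a separated sequence has at least $\min(\alpha_K+\beta_K,2g+1)$ blocks.

We claim that a move takes a non-separated sequence $\xi$ to a linear combination of non-separated sequences, with the same value of $\nu$. It follows that every reduction of a word shorter than the above bound is given by $\nu$.

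Insertions do not change $\xi$. Consider a move on a consecutive part $\eta$ of $\xi=\xi_1\eta\xi_2$. The claim is clear if $\eta=\xi$. Otherwise the result is
\[
\xi_1\,\pi(\bar\eta)\,\xi_2+\varphi(\eta)\,\xi_1\,e\,f\,\xi_2,
\]
where $\pi(\bar\eta)$ is cut canonically. The string in the second term is dead and not in $\Z$, so $\nu$ vanishes on it. The first term has the same value of $\pi$ as $\xi$. If $\bar\xi\notin\Z$, the first term is zero or has its string outside $\Z$, by Step 1, and we are done.

Suppose that $\bar\xi\in\Z$, with colour $\eps$. A block is entirely low or entirely high. So either $\bar\xi=\omega dT'$ with the pair $t_qd$ inside a block, or $\bar\xi=S_\eps c\omega'$ with the pair $cs'_p$ inside a block. Note that a canonical cut never separates either pair.

If $\bar\eta$ does not contain the whole of $\omega$, respectively $\omega'$, then the ball cannot complete a cycle inside $\bar\eta$. So $\pi(\bar\eta)$ is nonzero and is reached by shuttle steps alone. The new sequence has the same form and the same colour.

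Otherwise $\bar\eta=\omega dt'_2\cdots t'_j$ with $1\le j<q$, or $\bar\eta=s_j\cdots s_{n-1}c\omega'$ with $p<j\le n$. Writing $\Rightarrow$ for several steps, we compute
\begin{align*}
\omega dt'_2\cdots t'_j&\to S_{1-\eps}cdt'_2\cdots t'_j\\
&\to S_{1-\eps}x_{n-1}TS'y'_2t'_2\cdots t'_j\Rightarrow S_\eps cS'y'_{j+1},\\
s_j\cdots s_{n-1}c\omega'&\to s_j\cdots s_{n-1}cdT'\\
&\to s_j\cdots s_{n-1}x_{n-1}TS'y'_2T'\Rightarrow x_{j-1}TdT'.
\end{align*}
The last strings are normal. In both cases the new sequence has its string in $\Z$, is not separated, and has colour $\eps$. This proves the claim.

\smallskip\noindent\emph{Step 5: $R$ does not come from a product.}
Suppose that it does. In that algebra every block is the product of its symbols, and all rules with two symbols on the left hold. The exits hold too, because each of $\Omega_0$, $\Omega_1$, $\Omega'$ is a single cycle containing a string of length $g+1$. Choose $\omega_\eps\in\Omega_\eps$ of this length. Then
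\[
\omega_0dT'=S_1cdT'=S_1x_{n-1}TS'y'_2T'=\omega_1dT'.
\]
But $t_qdT'$ is a block, so $\omega_\eps dT'$ is a product of $g+1$ blocks. Its value under $R$ is $\eps\,ef$, since strings of $\Z$ are dead. Thus the basis element $ef$ is zero, a contradiction.
\end{proof}

\subsection{Factorizations with no brackets}

\begin{proposition}\label{none}
For $n\ge3$ we have $\ell(\F_0)\ge n+2$.
\end{proposition}

\begin{proof}
Take the shuttle with $p=2$ and $q=n-1$, and write $t=t_{n-1}$. The least length in $\Omega$ is $n$. Add symbols $x',e$ of level $1$, $t'$ of level $2$, $r$ of level $n-1$, and $y',f$ of level $n$. Count $x'$ and $y'$ as balls, and add the short rules
\[
tx'\to ty',\qquad rx'\to ry',\qquad y't'\to x't'
\]
and the long rules
\[
\omega\to er\ \ (\omega\in\Omega),\qquad rx't'\to rf,\qquad ry't'\to rf.
\]
Call a descent \emph{null} if it is not a redex. Declare a string dead if it contains a null descent, $tx't'$ or $ty't'$. Let $E$ be the set of strings with no substring $\omega x't'$ or $\omega y't'$, where $\omega\in\Omega$. It contains all strings of length at most $n+1$.

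The set $E$ is closed under steps. Indeed, an occurrence of a right-hand side that meets a forbidden substring lies inside it and contains one of its two balls. Undoing that step gives a forbidden substring again.

We check the hypotheses of Lemma \ref{rew} on $E$. Null descents persist under shuttle steps by the proof of Lemma \ref{shuttle}(d). For the new rules, use the following facts about arbitrary symbols $a,b$: the pairs $ae$ and $fb$ are null; $rb$ is null if $tb$ is; $y'b$ is null if $x'b$ is; and $ax'$ is null if $ay'$ is. A substring $tx't'$ or $ty't'$ can be destroyed only by a step $\omega\to er$ involving its $t$, and this is excluded in $E$. So (i) holds.

Distinct redexes overlap in two ways. A short redex may lie inside a long one, and then the long rule is still available after the short step. Or a redex ending in $t$ may overlap $tx'$, and then the two steps commute, because its replacement ends in $t$ or $r$. So (ii) holds.

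For (iii), apply long rules whenever possible. They lower the number of balls, which the other rules preserve. A ball that changed infinitely often would eventually lie in a long redex or a dead substring, by Lemma \ref{shuttle}(c) for unprimed balls and directly for primed ones.

The normal strings are those with strictly increasing levels. Let $A_i$ be spanned by $1$ and the symbols of level $i$, with all products of symbols zero. Then $\pi$ defines a twisting system of arity $n=g+1$. Moves preserve both $E$ and $\pi$, so this system is coherent in length $n+1$.

If it came from a product, choose $\omega\in\Omega$ of length $n$. We would have $\omega=er$, $rx't'=rf$ and $tx't'=0$. Since $\omega$ ends in $t$, this gives $0=\omega x't'=erf$. But $erf$ is a basis element.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)--(4)]
The upper bounds are Theorem \ref{coh} and Proposition \ref{short}. Part (4) then follows from Proposition \ref{none}.

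If $g=1$, take $A_1=k[x]/(x^2)$, $A_2=k[y]/(y^2)$, all other factors equal to $k$, and $R_{21}(y\ot x)=1$. By (T1)--(T3) this system is coherent in length $2$. It does not come from a product, since that would give $y=y(yx)=y^2x=0$. So $\ell(\F)=3$.

Let $g\ge2$, suppose that $\F$ contains a bracketing, and let $g_K=g$. The smallest bracket containing $K$ cuts $K$ into two members of $\F$, so $\alpha_K+\beta_K\le|K|$. Proposition \ref{two} gives $\ell(\F)\ge2g$, and $\ell(\F)\ge2g+1$ if $\alpha_K\ne\beta_K$. This proves (2) and (3).
\end{proof}

For an arbitrary bracket system we have $\ell(\F)\le\min(2g+1,n+2)$. We have not determined its exact value for all systems with partial or overlapping brackets.

\end{document}
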